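\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\RP}{\R\mathbf{P}^1}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{question}{Question}

\title[Surgeries of product structures and minimal foliations]
{Geometric surgeries of three-dimensional product structures and non-Anosov minimal foliations}
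\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry the surgery of flag structures along bouquets of circles over to three-manifolds modelled on $(\RP)^3$. It produces closed hyperbolic three-manifolds with three pairwise transverse, real-analytic, minimal foliations. None of the three is an Anosov foliation, and no two of them intersect in an Anosov flow. This answers a question of Fenley and Potrie in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The weak stable and weak unstable foliations of an Anosov flow are the classical example of two transverse foliations without compact leaves on a closed three-manifold. It is natural to ask how far an arbitrary pair of this kind can be from that model. On hyperbolic manifolds the examples known to us all start from an Anosov flow, and it has been expected that this is unavoidable.

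There is another source of transverse foliations. An atlas with values in a product of three circles, whose changes of charts respect the product, defines three of them at once. One can try to build such atlases by cutting and pasting, as Kulkarni did for conformally flat manifolds \cite{Kul}. Falbel and Mion-Mouton \cite{FM} found the form that this operation takes in the flag space of $\mathrm{PGL}_3(\R)$: one removes neighbourhoods of bouquets of two circles and glues along surfaces of genus two. We adapt their surgery to the product of three circles, where the gluing surfaces have genus three. We then use it to construct transverse minimal foliations of closed hyperbolic manifolds in which no Anosov flow takes part.

\subsection{Transverse foliations in dimension three}
A \emph{total foliation} of a three-manifold is a triple $(\F_1,\F_2,\F_3)$ of codimension one foliations whose tangent planes have trivial common intersection at each point. A foliation is \emph{minimal} if all its leaves are dense. A minimal foliation has no compact leaf, and is therefore taut. By an \emph{Anosov foliation} we mean the weak stable or weak unstable foliation of a topological Anosov flow.

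Hardorp \cite{Har} proved that every closed orientable three-manifold has a total foliation, and Asaoka, Dufraine and Noda \cite{ADN} realized every homotopy class. Both constructions depend on Reeb components. Thurston \cite[\S 7]{ThuCircles} raised the problem of understanding transverse \emph{taut} foliations. On unit tangent bundles of surfaces, Matsumoto and Tsuboi \cite{MT} found transverse minimal foliations whose intersection is not an Anosov flow. The phenomenon has been analysed in \cite{FP1,BFP,FP2,FP3}. Fenley and Potrie suggested that it might force an incompressible torus, and they ask the following question, expressing some confidence in a positive answer \cite[\S 1.2]{FP1}.

\begin{question}
Do two transverse minimal foliations of a closed hyperbolic three-manifold always intersect in the orbit foliation of a topological Anosov flow?
\end{question}

The closest earlier construction that we know is an observation of Buckminster and Taylor, recorded in a footnote of \cite[\S 1]{BFP}. The weak stable foliation of a non-$\R$-covered Anosov flow is transverse to a tilted copy of itself, and the image of the universal cover in the product of the two leaf spaces need not be a plane. Such a pair is not the pair of weak foliations of one Anosov flow, so this observation already speaks against the statement above. Both of its members are still Anosov foliations, however, as are those of Matsumoto and Tsuboi. It thus leaves open whether transverse minimal foliations of a hyperbolic manifold have to come from an Anosov flow at all. We will show that they do not, even when there are three of them.

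\subsection{A rank-three surgery}
Our model space is $\X=(\RP)^3$, with the action of $\PSL^3$. Through each point pass three coordinate circles, which form a \emph{bouquet}. Given three arcs of $\RP$, the points having at least two coordinates in the corresponding arcs form a neighbourhood of a bouquet, which we call a \emph{tube}. A map sending each arc to the complementary one exchanges the tube with its exterior. These maps play the part of the anti-flag involutions of \cite{FM}: they allow us to glue complements of tubes to one another.

In the language of Kapovich, Leeb and Porti \cite{KLP}, bouquets are balanced thickenings for a product of three rank one groups. An earlier surgery of the same kind, along tori, is due to Frances \cite{Fra}. The advantage of gluing along surfaces of higher genus is that the result can be atoroidal. The next theorem, proved in subsection \ref{ss-proofA}, gives an explicit piece for which it always is.

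\begin{theoremintro}\label{thmA}
There are seven disjoint tubes in $\X$ whose complement $P$ has the following property. Take finitely many finite coverings of $P$, and glue their boundary components in pairs by arbitrary homeomorphisms. If the resulting closed manifold is connected and orientable, then it is hyperbolic.
\end{theoremintro}

Complements of disjoint closed geodesics in the three-torus were studied by Hui and Purcell \cite{HP} and by Hui \cite{Hui}. We remove graphs instead, and argue with actions on trees.

\subsection{Minimal foliations beyond Anosov examples}
Gluing copies of $P$ itself does not give minimal foliations (see subsection \ref{ss-first}). We overcome this with a second idea of \cite{FM}, which goes back to Kulkarni and Pinkall \cite{KP}: we pass to a double covering in which one tube lifts twice, and treat the two lifts differently. This leads to our main result, proved in subsection \ref{ss-proofBC}.

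\begin{theoremintro}\label{thmB}
There is a closed hyperbolic three-manifold with a total foliation $(\F_1,\F_2,\F_3)$, by real-analytic, co-oriented and transversely projective foliations, such that for all $a\neq b$:
\begin{enumerate}
\item $\F_a$ is minimal;
\item every leaf of $\F_a$ has non-abelian fundamental group;
\item the union of the closed leaves of $\F_a\cap\F_b$ has non-empty interior;
\item in the universal cover of every leaf of $\F_a$, the lift of $\F_a\cap\F_b$ has a non-Hausdorff leaf space.
\end{enumerate}
In particular, no $\F_a$ is homeomorphic to an Anosov foliation, and no $\F_a\cap\F_b$ is the orbit foliation of a topological Anosov flow.
\end{theoremintro}

The construction is flexible enough to accommodate any given transverse dynamics.

\begin{theoremintro}\label{thmC}
Let $\Hh$ be a group with $\PSL\subset\Hh\subset\mathrm{Diff}^\infty_+(\RP)$, and let $\Lambda\subset\Hh^3$ be finitely generated. There are a finitely generated group $\Gamma$ with $\Lambda\subset\Gamma\subset\Hh^3$, and a closed hyperbolic three-manifold with an atlas to $\X$ whose changes of charts belong to $\Gamma$, such that the three coordinate foliations $\F_a$ are minimal. The leaves of $\F_a$ correspond bijectively to the orbits of $\Gamma$ on the $a$-th factor of $\X$.
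\end{theoremintro}

If we keep only two of the foliations, the closed leaves of Theorem \ref{thmB} allow Dehn surgeries. In subsection \ref{ss-proofD} we deduce the following.

\begin{theoremintro}\label{thmD}
There are closed hyperbolic three-manifolds of bounded volume, in infinitely many commensurability classes, each carrying two transverse, real-analytic, co-oriented and transversely projective foliations with properties \textup{(1)--(4)} of Theorem \ref{thmB}.
\end{theoremintro}

\subsection{Further questions}
We do not know whether our manifolds carry some Anosov flow unrelated to the foliations. Our results therefore do not decide whether a hyperbolic manifold with two transverse minimal foliations must admit an Anosov flow. It would also be interesting to know whether Theorem \ref{thmB} has an analogue for $\R$-covered foliations, and whether every closed hyperbolic three-manifold has a finite covering with a total foliation by minimal foliations.

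\section{Product structures and bouquets of circles}

This section introduces the structures and the tubes that we use. It ends with the criterion that will separate our foliations from those of Anosov flows.

\subsection{Product structures}
We identify $C=\R/7\Z$ with $\RP$ by $x\mapsto[\cos(\pi x/7):\sin(\pi x/7)]$, so that the translations of $C$ belong to $\PSL$. We write $\X=C^3$. Throughout, $\Hh$ is a group with $\PSL\subset\Hh\subset\mathrm{Diff}^\infty_+(C)$, and the letters $a,b,c$ index the three coordinates.

\begin{definition}
An \emph{$\Hh$-product structure} on a three-manifold $M$ is an atlas with values in $\X$ whose changes of charts are locally restrictions of elements of $\Hh^3$. We denote by $\F_a$ the foliation given in the charts by the level sets of $x_a$.
\end{definition}

Such a structure orients $M$, and $(\F_1,\F_2,\F_3)$ is a total foliation by co-oriented foliations. If $\Hh=\PSL$, each $\F_a$ is real-analytic and \emph{transversely projective}. The latter means that its lift to $\tilde M$ is defined by a submersion $\tilde M\to C$, the developing map, which is equivariant for a holonomy morphism $\pi_1(M)\to\PSL$.

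\subsection{Tubes and inversions}\label{ss-tubes}
Fix $p\in\X$. Let $I_a\subset C$ be the open arc with endpoints $u_a=p_a-\frac14$ and $u_a'=p_a+\frac14$ that contains $p_a$, and let $I_a^*$ be the complementary open arc. Denote their closures by $J_a$ and $J_a^*$. The \emph{bouquet} and the \emph{tube} of $p$ are
\begin{align*}
B&=\{x\in\X\mid x_a=p_a\text{ for at least two indices }a\},\\
V&=\{x\in\X\mid x_a\in I_a\text{ for at least two indices }a\}.
\end{align*}
We define $V^*$ like $V$, using the arcs $I_a^*$, and put $\Sigma=\X\setminus(V\cup V^*)$. The set $\Sigma$ is the union of twelve rectangles, its \emph{faces}. Each face is a product of one endpoint, one arc $J_b$ and one arc $J_c^*$.

The closure $\overline V$ consists of the cube $J_1\times J_2\times J_3$ and of three $1$-handles, obtained by replacing one factor $J_a$ with $J_a^*$. It is thus a handlebody of genus three with boundary $\Sigma$. Its meridians and longitudes are the curves
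\[
m_1=\{u_1\}\times\partial(J_2\times J_3),\qquad \ell_1=C\times\{u_2\}\times\{u_3\},
\]
and the curves $m_2,\ell_2,m_3,\ell_3$ obtained by permuting the coordinates. These six curves generate $H_1(\Sigma)$.

Let $r_a$ be the reflection $x_a\mapsto 2p_a-x_a$ of $\X$. Its \emph{mirror} is the set where $x_a\in\{p_a,p_a+\frac72\}$.

\begin{lemma}\label{lem-tube}
\begin{enumerate}
\item There is a flow $\varphi^t$ on $\X$, commuting with the $r_a$, such that $(x,t)\mapsto\varphi^t(x)$ is a homeomorphism from $\Sigma\times(-\infty,0]$ onto $\overline V\setminus B$.
\item Suppose that, for each $a$, a loop of $V\setminus B$ is freely homotopic in $V\setminus B$ to a loop missing the mirror of $r_a$. Then it is null-homotopic in $V\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $d_a\in[0,\frac72]$ be the distance from $x_a$ to $p_a$, and let $\nu$ be the median of $d_1,d_2,d_3$. Then $B=\{\nu=0\}$, $V=\{\nu<\frac14\}$ and $\Sigma=\{\nu=\frac14\}$. Let $\varphi^t$ multiply each $\tan(\pi(x_a-p_a)/7)$ by $e^t$. It applies the same increasing homeomorphism of $[0,\frac72]$ to all the $d_a$, hence also to $\nu$. So each orbit in $\{0<\nu<\frac72\}$ crosses $\Sigma$ exactly once, at a time depending continuously on the point. The claim follows.

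2. The quotient of $\X$ by the three reflections is the cube $[0,\frac72]^3$, with coordinates $d_a$. The image of $\Sigma$ is the union of the six rectangles $\{d_a\le\frac14=d_b\le d_c\}$, arranged cyclically around their common vertex. This is a hexagon with one side on each face of the cube. Give it the metric of a right-angled hyperbolic hexagon. Then $\Sigma$ becomes a hyperbolic surface, which the mirrors cut along closed geodesics into eight hexagons. Every closed geodesic crosses some mirror transversally: it cannot stay inside a hexagon, and if it lies in a mirror it passes through a vertex.

Now push the loop to $\Sigma$ along the flow, which preserves the mirrors. If it were essential, its geodesic representative would cross none of the mirrors transversally, since the loop can be homotoped off each of them. This is a contradiction.
\end{proof}

\begin{definition}
An \emph{inversion} of $V$ is an element $g=(g_1,g_2,g_3)\in\Hh^3$ such that $g_a(I_a)=I_a^*$ for $a=1,2,3$.
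\end{definition}

Inversions exist in $\PSL^3$: take $g_a$ exchanging $u_a$ and $u_a'$. Conversely, the components of any inversion exchange these endpoints. An inversion preserves $\Sigma$ and exchanges $V$ with $V^*$.

\begin{lemma}\label{lem-homology}
If $g$ is an inversion and $\{a,b,c\}=\{1,2,3\}$, then in $H_1(\Sigma;\Z/2)$ we have $g(m_a)=m_a$ and $g(\ell_a)=\ell_a+m_b+m_c$.
\end{lemma}

\begin{proof}
We treat $a=1$. The torus $\{u_1'\}\times C^2$ is the union of four rectangles, two of which are faces of $\Sigma$. The boundaries of the other two are therefore homologous in $\Sigma$. One of these boundaries is $g(m_1)=\{u_1'\}\times\partial(J_2^*\times J_3^*)$, and the other is parallel to $m_1$.

The annulus $C\times J_2\times\{u_3\}$ is the union of a face and of the rectangle bounded by $m_3$. Hence replacing $u_2$ with $u_2'$ in the definition of $\ell_1$ adds $m_3$ to its class. In the same way, replacing then $u_3$ with $u_3'$ adds $m_2$. The resulting curve is $g(\ell_1)$.
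\end{proof}

\subsection{An obstruction to being Anosov}
The leaves of an Anosov foliation are planes, annuli or M\"obius bands, and a topological Anosov flow has only countably many periodic orbits. So the last sentence of Theorem \ref{thmB} follows from its properties (2) and (3). Properties (2) and (4) will come from the next lemma.

\begin{lemma}\label{lem-obstruction}
Let $\F$ and $\F'$ be transverse smooth foliations of a three-manifold $M$, with $\F'$ transversely projective, and let $\G=\F\cap\F'$. Suppose that a leaf $L$ of $\F$ contains a connected surface $L_0$ such that:
\begin{enumerate}
\item $\pi_1(L_0)$ is a non-abelian free group and injects into $\pi_1(M)$;
\item $L_0$ contains a closed leaf of $\G$ on which the holonomy morphism of $\F'$ is trivial.
\end{enumerate}
Then $\pi_1(L)$ is non-abelian, and the lift of $\G$ to $\tilde L$ has a non-Hausdorff leaf space.
\end{lemma}

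\begin{proof}
The first assertion is clear. The surface $\tilde L$ is a foliated plane. So its leaves are properly embedded lines, and its leaf space $O$ is a connected, possibly non-Hausdorff, one-manifold. The developing map of $\F'$ induces a local homeomorphism $\delta\colon O\to C$. The closed leaf defines a non-trivial element $\gamma\in\pi_1(L_0)$ which fixes a point of $O$ and satisfies $\delta\circ\gamma=\delta$. The fixed set of $\gamma$ in $O$ is therefore open and non-empty.

If $O$ were Hausdorff, this set would also be closed, and $\gamma$ would act trivially on $O$. The kernel of the action of $\pi_1(L_0)$ on $O$ acts freely and properly on each leaf, so it is cyclic. But a non-abelian free group has no non-trivial normal cyclic subgroup.
\end{proof}

\section{Surgeries and hyperbolic examples}

\subsection{Definition and first properties}
For $j\in\Z/7$, let
\[
p^j=(j,2j,4j)\in\X,
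\]
and let $B_j,V_j,\Sigma_j,I^j_a$ be the objects of subsection \ref{ss-tubes} attached to $p^j$. Two of these points differ by at least $1$ in every coordinate. Since any two majorities among three indices have an index in common, the $\overline{V_j}$ are pairwise disjoint. We put
\[
P=\X\setminus\bigcup_j V_j .
\]
The permutation $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$ sends $p^j$ to $p^{2j}$. It thus preserves $P$, and the three coordinates play the same role.

A \emph{piece} is a connected finite covering $Q\to P$. Its \emph{slice} $Q(a,t)$ is the preimage of $P\cap\{x_a=t\}$. The slice $P(a,t)$ is a square with six holes if $t$ belongs to one of the arcs $I_a^j$, and a torus with seven holes otherwise. Since $\Sigma_j$ contains a circle in each coordinate direction, every slice of $Q$ meets every component of $\partial Q$.

\begin{definition}
A \emph{surgery} is a closed connected manifold obtained from finitely many pieces by gluing their boundary components in pairs. We require that two paired components lie over the same surface $\Sigma_j$, and that their gluing map be a lift of an inversion of $V_j$. The inversion may depend on the pair.
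\end{definition}

\begin{proposition}\label{prop-surgery}
A surgery carries an $\Hh$-product structure for which the projections to $\X$ are local charts in the interior of each piece.

Suppose moreover that all slices are connected. Declare $Q(a,t)$ equivalent to $Q'(a,g_a(t))$ whenever a boundary component of $Q$ is glued to one of $Q'$ by a lift of $g$. Then the leaves of $\F_a$ are the unions of the classes of the equivalence relation so generated.
\end{proposition}

\begin{proof}
Consider a point at which $Q$ is glued to $Q'$ by a lift of $g$, and let $x\in\Sigma_j$ be its projection from $Q$. Near this point, use the projection on $Q$, and the projection followed by $g^{-1}$ on $Q'$. The two maps agree along the glued surface. The first is a homeomorphism onto a neighbourhood of $x$ in $\X\setminus V_j$. The second is a homeomorphism onto a neighbourhood of $x$ in $g^{-1}(\X\setminus V_j)=\overline{V_j}$. Together they form a chart. The changes of charts with the interiors of $Q$ and $Q'$ are the identity and $g$.

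A connected slice lies in one leaf, and two slices declared equivalent meet along the glued surface. Conversely, in the charts just described each plaque lies in one slice or in two equivalent slices. This proves the second assertion.
\end{proof}

\subsection{Seven crosses in the torus}
We will study $P$ by projecting it along the first coordinate, and we first describe the image. In the torus $T=C^2$ with coordinates $(x_2,x_3)$, let
\[
q_j=(2j,4j),\qquad F=T\setminus\{q_0,\dots,q_6\}.
\]
The horizontal and the vertical circle through $q_j$ meet $F$ in two proper arcs $h_j$ and $v_j$. Their union $K_j$ is the \emph{cross} of $j$. We consider three open subsets of $F$:
\begin{gather*}
D_j=F\cap(I_2^j\times I_3^j),\qquad F_j=F\setminus K_j,\\
N_j=F\cap\bigl((I_2^j\times C)\cup(C\times I_3^j)\bigr).
\end{gather*}
Thus $D_j$ is a once-punctured square, $F_j$ is a square with six punctures, and $N_j$ is a once-punctured neighbourhood of the cross. The intersection $A_j=F_j\cap N_j$ is an annulus, whose core is an essential simple closed curve of $F$. All four surfaces are $\pi_1$-injective in $F$.

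In the universal cover $\tilde F$, the components of the preimages of $D_j$, $F_j$ and $N_j$ will be called \emph{$j$-cusps}, \emph{$j$-plates} and \emph{$j$-webs} respectively. They are simply connected. For $l\neq j$, each $j$-cusp lies in an $l$-plate. Each lift of an arc $h_j$ or $v_j$ is a properly embedded line, and so separates $\tilde F$.

For $j,j'\in\Z/7$, let $R(j,j')$ be the longest run of consecutive residues containing neither $j$ nor $j'$. It has at least three elements, and it has six if $j=j'$.

\begin{lemma}\label{lem-crosses}
\begin{enumerate}
\item The intersection of a $j$-web and a $j$-plate is connected or empty. Two distinct $j$-plates meet at most one common $j$-web, and no non-trivial element of $\pi_1(F)$ preserves both of them.
\item If $l\neq j$, two distinct $j$-cusps of the same $j$-web lie in different $l$-plates.
\item Let $\kappa$ be a $j$-cusp and $\kappa'\neq\kappa$ a $j'$-cusp. For some $l\in R(j,j')$, they lie in different $l$-plates.
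\item No non-trivial element of $\pi_1(F)$ preserves an $l$-plate for every $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The $j$-webs and $j$-plates are the vertices of a tree, whose edges are the components of the preimage of $A_j$. This gives the first two claims. An element preserving two $j$-plates fixes at least two edges of this tree. It then preserves two distinct lifts of an essential simple closed curve, so it is trivial.

2. The $j$-cusps of a $j$-web are the vertices of a tree, whose edges are the lifts of $h_j$ and $v_j$ contained in the web. Take an edge of the path joining the two cusps, say a lift of $h_j$. It is crossed by a lift $w$ of $v_l$. The arc $v_l$ misses $D_j$ and meets $K_j$ in a single point, so $w$ crosses the path exactly once. Hence $w$ separates the two cusps. As $w$ is disjoint from all $l$-plates, the claim follows.

3. Suppose first that $j=j'$, and that $\kappa$ and $\kappa'$ lie in a common $l$-plate for each $l\neq j$. The lifts of the arcs $h_l$ with $l\neq j$ are pairwise disjoint, and none of them separates $\kappa$ from $\kappa'$. The two cusps therefore lie in the same component of the preimage of the punctured annulus $F\cap\{|x_3-4j|<1\}$. This surface deformation retracts into $N_j$ while keeping $D_j$ inside itself. So $\kappa$ and $\kappa'$ lie in the same $j$-web, contradicting (2).

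Suppose now that $j\neq j'$. The translation by $q_k$ sends $q_l$ to $q_{l+k}$ for all $l$. Exchanging $j$ and $j'$ if necessary, we may thus assume that $j=0$ and $j'\in\{1,2,3\}$, so that $R(j,j')=\{j'+1,\dots,6\}$. The following table gives a coordinate and two elements $l,l'$ of $R(j,j')$.
\[
\begin{array}{c|c|c|c|c}
j'&\text{coordinate}&\text{values at }q_0,\ q_{j'}&l,\ l'&\text{values at }q_l,\ q_{l'}\\ \hline
1&x_2&0,\ 2&4,\ 6&1,\ 5\\
2&x_2&0,\ 4&4,\ 6&1,\ 5\\
3&x_3&0,\ 5&4,\ 5&2,\ 6
\end{array}
\]
In each row, the two pairs of values are interlaced on $C$. Lift this coordinate to a function $\tilde F\to\R$. Along any path from $\kappa$ to $\kappa'$, the function takes all the values in some interval that contains a lift of the value at $q_l$ or at $q_{l'}$. This lift can be chosen independently of the path. So either every such path meets the preimage of $K_l$, or every such path meets the preimage of $K_{l'}$.

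4. Suppose that $\gamma$ preserves an $l$-plate for every $l$. Consider the tree dual to the lifts of all the arcs $h_l$. If $\gamma$ had an axis in this tree, an edge of the axis would be a lift of some $h_l$ meeting every connected $\gamma$-invariant subset of $\tilde F$. But the invariant $l$-plate misses all lifts of $h_l$. So $\gamma$ fixes a vertex, and it is represented by a loop in a horizontal annulus between two consecutive arcs $h_l$. It is also represented by a loop in the square $F_0$, so it is null-homologous in $T$. Therefore $\gamma=1$.
\end{proof}

\subsection{Walls and collars}

\begin{proposition}\label{prop-P}
\begin{enumerate}
\item The manifold $P$ is aspherical, and each $\Sigma_j$ is $\pi_1$-injective in $P$.
\item A non-trivial element of $\pi_1(P)$ preserves at most one boundary component of $\tilde P$.
\item The group $\pi_1(P)$ contains no subgroup isomorphic to $\Z^2$.
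\end{enumerate}
\end{proposition}

The proof occupies this subsection. We work in the open manifold
\[
P^\circ=\X\setminus\bigcup_jB_j=(C\times F)\setminus\bigcup_l\,\{l\}\times K_l .
\]
By Lemma \ref{lem-tube}, it is obtained from $P$ by adding the sets $U_j=V_j\setminus B_j\cong\Sigma_j\times(-\infty,0)$. Let $Y$ be its universal cover. A \emph{collar of type $j$} is a component of the preimage of $U_j$ in $Y$. Collars correspond equivariantly to the boundary components of $\tilde P$.

\subsubsection{Proof of (1)}
The level set $\{x_1=t\}$ of $P^\circ$ is $F_l$ if $t=l\in\Z/7$, and is $F$ otherwise. Since $F_l$ is $\pi_1$-injective in $F$, the seven surfaces $\{l\}\times F_l$ split $P^\circ$ as a graph of aspherical spaces with injective edge groups. Hence $P^\circ$ is aspherical, and its vertex groups $\pi_1(F)$ inject \cite{SW}.

A \emph{wall of level $l$} is a component of the preimage of $\{l\}\times F_l$ in $Y$. The walls cut $Y$ into closed \emph{slabs}, and we denote the dual tree by $\T$. The group $\pi_1(P^\circ)$ acts on $\T$ without exchanging the ends of any edge.

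Let $\Phi\colon Y\to\tilde F$ be a lift of the projection $P^\circ\to F$. It is equivariant for the morphism $\pi_1(P^\circ)\to\pi_1(F)$, which is an isomorphism on the stabilizer of each slab. The map $(x_1,\Phi)$ identifies a slab between the levels $l$ and $l+1$ with the union of $(l,l+1)\times\tilde F$, of the $l$-plates placed at level $l$, and of the $(l+1)$-plates placed at level $l+1$. These plates are the walls bounding the slab.

The level set $\{x_1=t\}$ of $U_j$ is $A_j$ for $t=j$, is $N_j$ for $0<|t-j|<\frac14$, and is $D_j$ otherwise. Call \emph{block} a component of the intersection of a collar with a slab. In a slab between the levels $l$ and $l+1$, the blocks of type $j$ are as follows.
\begin{itemize}
\item If $j\notin\{l,l+1\}$, they are the sets $[l,l+1]\times\kappa$, where $\kappa$ is a $j$-cusp. We call these blocks \emph{straight}. A straight block meets exactly one wall at each of the two levels.
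\item If $j=l$, there is one block for each $j$-web $\omega$, namely
\[
\bigl(\{l\}\times\omega'\bigr)\cup\bigl((l,l+\tfrac14)\times\omega\bigr)\cup\bigl([l+\tfrac14,l+1]\times\omega''\bigr).
\]
Here $\omega'$ is the part of $\omega$ above $A_j$, and $\omega''$ is the union of the $j$-cusps of $\omega$. The case $j=l+1$ is symmetric.
\end{itemize}
By moving only the coordinate $x_1$, a block retracts by deformation onto a cusp or a web at an intermediate level. So blocks are simply connected. By Lemma \ref{lem-crosses}(1) and (2), the intersection of a block with a wall is connected or empty.

Let $U$ be a collar. Form the connected graph whose vertices are the blocks of $U$, and whose edges are the components of the intersections of $U$ with the walls. By the previous paragraph, its natural map to $\T$ is locally injective. It is therefore an isomorphism onto a subtree $\T(U)$. So $U$ meets each slab in at most one block, and $U$ is simply connected, being a tree of simply connected spaces. This shows that $U_j$, and hence $\Sigma_j$, is $\pi_1$-injective.

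\subsubsection{Proof of (2)}
Suppose that $\gamma\neq1$ preserves two distinct collars $U$ and $U'$, of types $j$ and $j'$. By the cyclic symmetry of $P$, the construction above gives a tree for each of the three coordinates.

We claim that $\gamma$ has an axis in one of these trees. If $\gamma$ fixes a vertex of $\T$, it fixes a vertex of the invariant subtree $\T(U)$, and so preserves a block of $U$. As an element of $\pi_1(U_j)$, it is then freely homotopic into an intermediate level of $x_1$. We may choose this level different from $j$ and $j+\frac72$, so that it misses the mirror of $r_1$. The same holds for the other two coordinates. If $\gamma$ fixed a vertex in all three trees, Lemma \ref{lem-tube}(2) would give $\gamma=1$. This proves the claim.

By symmetry we may assume that $\gamma$ has an axis in $\T$. The axis is contained in $\T(U)\cap\T(U')$. Thus $U$ and $U'$ both meet all its walls, and they meet each of its slabs in two distinct blocks. Say that the axis \emph{turns} in a slab if it enters and leaves through walls of the same level. It cannot turn where one of the two blocks is straight. So a turn between the levels $l$ and $l+1$ requires $\{j,j'\}\subset\{l,l+1\}$.

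Put $R=R(j,j')$. We show that the axis crosses a wall whose level is in $R$. If $j\neq j'$, turns can occur in at most one of the seven intervals $[l,l+1]$. Two consecutive slabs of the axis lie over different intervals, so the axis runs monotonically across the other six, and it meets every level. If $j=j'$ and all walls of the axis had level $j$, then in any of its slabs two distinct $j$-webs would meet the same two $j$-plates. This is excluded by Lemma \ref{lem-crosses}(1).

Between two consecutive levels of $R$, the blocks of $U$ and $U'$ are straight. The axis therefore contains a segment crossing all the levels of $R$ in succession. Along this segment, $\Phi$ maps the blocks of $U$ onto one $j$-cusp $\kappa$, and those of $U'$ onto one $j'$-cusp $\kappa'\neq\kappa$. For each $l\in R$, it maps the wall of level $l$ onto an $l$-plate containing both $\kappa$ and $\kappa'$. This contradicts Lemma \ref{lem-crosses}(3).

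\subsubsection{Proof of (3)}
We use the following standard fact \cite[I.6]{Ser}. If $\Z^2$ acts on a tree without exchanging the ends of an edge, then either it fixes a vertex, or it translates a line. In the second case some non-trivial element fixes that line pointwise.

Stabilizers of slabs are free. So a subgroup $\Z^2\subset\pi_1(P^\circ)$ would contain an element $\gamma\neq1$ fixing a line of $\T$. The image of $\gamma$ in $\pi_1(F)$ is non-trivial, and it preserves the plate $\Phi(W)$ for each wall $W$ of the line. By Lemma \ref{lem-crosses}(1) the line never turns, so it has walls of every level. This contradicts Lemma \ref{lem-crosses}(4), and ends the proof of Proposition \ref{prop-P}.\qed

\subsection{Proof of Theorem \ref{thmA}}\label{ss-proofA}
Let $M$ be a closed, connected, orientable manifold glued from finite coverings of $P$. By Proposition \ref{prop-P}(1), it is a graph of aspherical spaces with injective edge groups. So $M$ is aspherical, and the fundamental groups of the pieces inject into $\pi_1(M)$.

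Consider the action of $\pi_1(M)$ on the dual tree, whose vertices are copies of $\tilde P$. By Proposition \ref{prop-P}(3), no subgroup $\Z^2$ fixes a vertex. By Proposition \ref{prop-P}(2), no non-trivial element fixes two adjacent edges, and in particular none fixes a line. Hence $\pi_1(M)$ contains no $\Z^2$.

Being aspherical, $M$ is irreducible and has infinite fundamental group. By the hyperbolization theorem of Thurston and Perelman, a closed orientable irreducible three-manifold is hyperbolic if its fundamental group is infinite and contains no $\Z^2$ \cite[\S1.7]{AFW}. So $M$ is hyperbolic.\qed

\section{New minimal foliations}

We now choose the pieces and the inversions so that the foliations become minimal. For each $j$, we fix an inversion $\sigma_j\in\PSL^3$ of $V_j$. We call $t\in C$ \emph{free} if its distance to $\Z/7$ is greater than $\frac14$.

\subsection{First example: two copies of $P$}\label{ss-first}
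Gluing two copies of $P$ by the maps $\sigma_j$ already gives a closed hyperbolic manifold with a real-analytic total foliation. These foliations are not minimal. Indeed, the $a$-th component of $\sigma_j$ is an involution sending the exterior of $I_a^j$ into $I_a^j$. By ping-pong, the orbit of a free point under these seven involutions contains no other free point. By Proposition \ref{prop-surgery}, the corresponding leaf is not dense. To escape from ping-pong, we need a piece with two boundary components over the same surface $\Sigma_j$.

\subsection{A double covering}

\begin{lemma}\label{lem-cover}
There is a double covering $\hat P\to P$ such that:
\begin{enumerate}
\item the preimage of $\Sigma_0$ has two components $\Sigma^+$ and $\Sigma^-$;
\item all slices of $\hat P$ are connected;
\item for every $j$, every inversion of $V_j$ lifts to a homeomorphism of the preimage of $\Sigma_j$.
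\end{enumerate}
\end{lemma}

\begin{proof}
The six circles of $B_1\cup B_2$ form a cycle that is null-homologous in $\X$ modulo $2$. Intersection with a chain bounding it defines a class
\[
e\in H^1(\X\setminus(B_1\cup B_2);\Z/2),
\]
equal to $1$ on the three meridians of $V_1$ and on the three meridians of $V_2$. For each $j$, the restriction $H^1(\X;\Z/2)\to H^1(\overline{V_j};\Z/2)$ is an isomorphism. After adding a class of $\X$ to $e$, we may thus assume that $e$ vanishes on $\overline{V_0}$. This does not change its values on meridians. Let $\hat P\to P$ be the double covering defined by $e$. Then (1) holds.

Given $a$ and $t$, choose $j\in\{1,2\}$ such that $t$ is not in the closure of $I_a^j$. The connected surface $P(a,t)$ contains a curve parallel to the meridian $m_a$ of $V_j$, and $e$ equals $1$ on this curve. This gives (2).

For (3), it suffices to show that an inversion $g$ of $V_j$ preserves the restriction of $e$ to $\Sigma_j$. If $j\notin\{1,2\}$, this restriction extends to $\overline{V_j}$, hence to $\X$, and $g$ acts trivially on the cohomology of $\X$. If $j\in\{1,2\}$, Lemma \ref{lem-homology} gives $e(g(m_a))=e(m_a)$ and $e(g(\ell_a))=e(\ell_a)+1+1=e(\ell_a)$.
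\end{proof}

\subsection{Proof of Theorems \ref{thmC} and \ref{thmB}}\label{ss-proofBC}
Let $G_j\subset\Hh^3$ be the group of elements $g$ such that $g_a(I_a^j)=I_a^j$ for all $a$.

\begin{lemma}\label{lem-generate}
The subgroups $G_1$ and $G_2$ generate $\Hh^3$.
\end{lemma}

\begin{proof}
We argue in each factor separately. The stabilizers of $I_a^1$ and $I_a^2$ in $\PSL$ are one-parameter groups without a common fixed point on $C$. Their infinitesimal generators lie in no proper subalgebra, so the two groups generate $\PSL$. For any $h\in\Hh$, some $f\in\PSL$ agrees with $h$ at both endpoints of $I_a^1$, and then $f^{-1}h$ preserves $I_a^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Enlarge $\Lambda$ so that it contains a triple of irrational rotations. By Lemma \ref{lem-generate}, there are $n\geq1$ and elements $\alpha_k\in G_1$, $\beta_k\in G_2$, indexed by $k\in\Z/n$, which generate a group containing $\Lambda$. We may assume that $\alpha_0=\beta_0=1$. The products $\sigma_1\alpha_k$ and $\sigma_2\beta_k$ are inversions of $V_1$ and $V_2$.

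Take $2n$ copies $Q_k,Q_k'$ of $\hat P$, for $k\in\Z/n$. Using Lemma \ref{lem-cover}, glue them as follows:
\begin{itemize}
\item over $\Sigma_1$ and $\Sigma_2$, glue $Q_k$ to $Q_k'$ by lifts of $\sigma_1\alpha_k$ and $\sigma_2\beta_k$;
\item over $\Sigma_j$ for $3\leq j\leq6$, glue $Q_k$ to $Q_k'$ by a lift of $\sigma_j$;
\item glue $\Sigma^+\subset Q_k$ to $\Sigma^+\subset Q_k'$, and $\Sigma^-\subset Q_k$ to $\Sigma^-\subset Q_{k+1}'$, both by $\sigma_0$.
\end{itemize}
The result is a surgery $M$. It has an $\Hh$-product structure by Proposition \ref{prop-surgery}, so it is orientable. It is hyperbolic by Theorem \ref{thmA}.

Let $\Gamma$ be the group generated by the elements $\sigma_0^{-1}g$, where $g$ runs over the inversions used above. It contains $(\sigma_0^{-1}\sigma_1)^{-1}(\sigma_0^{-1}\sigma_1\alpha_k)=\alpha_k$, and likewise $\beta_k$. So $\Lambda\subset\Gamma$.

Compose the charts in the interior of each $Q_k'$ with $\sigma_0^{-1}$. All changes of charts then belong to $\Gamma$. Label the slices of all the pieces by the value of $x_a$ in these new charts. The gluings along $\Sigma^+$ and $\Sigma^-$ connect all $2n$ pieces and preserve the labels. So all slices with the same label lie in the same leaf. A gluing by $g$ joins the label $t$ to the label $(\sigma_0^{-1}g)_a(t)$. By Proposition \ref{prop-surgery}, a leaf of $\F_a$ is therefore the union of the slices whose labels lie in one orbit of $\Gamma$ on the $a$-th factor.

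These orbits are dense, since $\Gamma$ contains a triple of irrational rotations. Each piece is the closure of its interior, on which $x_a$ is an open map. So every leaf is dense in every piece, and $\F_a$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $M$ be the manifold just constructed, with $\Hh=\PSL$ and $\Lambda$ trivial. Its three foliations are real-analytic, co-oriented, transversely projective and minimal.

Let $\{a,b,c\}=\{1,2,3\}$. If $x_a$ and $x_b$ are both free, the circle in the direction $x_c$ with these two coordinates lies in the interior of $P$. Its preimage in $Q_0$ consists of closed leaves of $\F_a\cap\F_b$. This proves (3). The holonomy morphisms are trivial on these closed leaves, because the projection $Q_0\to\X$ is a local chart at every interior point.

Each leaf of $\F_a$ contains a slice $L_0=Q_0(a,t)$ with $t$ free. This is a connected double covering of a torus with seven holes, so $\pi_1(L_0)$ is a non-abelian free group. The slice $P(a,t)$ is a deformation retract of the level set $\{x_a=t\}$ of $P^\circ$, which is $\pi_1$-injective. So $\pi_1(L_0)$ injects into $\pi_1(Q_0)$, and hence into $\pi_1(M)$. Moreover $L_0$ contains some of the closed leaves found above. Lemma \ref{lem-obstruction} now gives (2) and (4).
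\end{proof}

\subsection{Twisting along a closed leaf, and proof of Theorem \ref{thmD}}\label{ss-proofD}
Let $M$ be the manifold of Theorem \ref{thmB}. Let $\ell\subset\Sigma^+\subset Q_0$ be the lift of the longitude $\ell_1=C\times\{u_2\}\times\{u_3\}$ of $V_0$. Since $\Sigma^+$ covers $\Sigma_0$ trivially, the charts of Proposition \ref{prop-surgery} identify a neighbourhood $Z$ of $\ell$ in $M$ with $C\times\Delta$. Here $\Delta$ is a small open disc centred at $(u_2,u_3)$. Denote by $\mu$ the meridian of $Z$, and by $\lambda$ the longitude $C\times\{w\}$, where $w\in\Delta$ is not the centre.

\subsubsection{The foliations}
Let $\theta$ be the angle function on the punctured disc, normalized to take its values in $C$. For $n\geq1$, define $M_n$ by attaching $C\times\Delta$ to $M\setminus\ell$, away from its core, through the real-analytic map
\[
(x,w)\longmapsto(x+n\theta(w),w)\in Z\setminus\ell .
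\]
This is the Dehn surgery on $\ell$ of slope $\mu+n\lambda$. The attaching map preserves $w=(x_2,x_3)$. So $\F_2$ and $\F_3$ extend to transverse, real-analytic, co-oriented and transversely projective foliations of $M_n$.

In the old and the new solid torus alike, a saturated set is the product of $C$ with a union of coordinate segments of $\Delta$. Closed saturated subsets of $M_n$ and of $M$ therefore correspond bijectively, and the two new foliations are minimal.

\subsubsection{The manifolds}
Points of $C\times\Delta$ with $(x_2,x_3)\in I_2^0\times I_3^0$ belong to $V_0$, and those in the opposite open quadrant of $\Delta$ belong to $V_0^*$. A curve close and parallel to $\ell$ on $\Sigma^+$ thus projects into one of the two remaining quadrants, minus the centre. So it represents $\lambda$.

By Lickorish's description of surgery along a curve on a surface \cite{Lic}, $M_n$ is then obtained from the same pieces as $M$, with the gluing along $\Sigma^+\subset Q_0$ changed by a power of the Dehn twist along $\ell$. This identification is the identity outside $Z$. By Theorem \ref{thmA}, $M_n$ is hyperbolic, and $\pi_1(Q_0)$ injects into $\pi_1(M_n)$.

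For $a\in\{2,3\}$, the slices $Q_0(a,t)$ miss $Z$ when $t$ lies in a suitable non-empty open set of free values. By minimality, every leaf of $\F_a$ in $M_n$ contains one of these slices. The proof of (2), (3) and (4) in Theorem \ref{thmB} therefore applies unchanged to $M_n$.

\subsubsection{Commensurability classes}
Pull back to each piece the generator of $H^1(C;\Z)$ by $x_1$. These classes agree on the glued surfaces, since inversions act trivially on the cohomology of $\X$. By the Mayer--Vietoris sequence they extend to a class of $H^1(M;\Z)$, which takes the value $1$ on $\ell$.

It follows that $H_1(M)=\Z\lambda\oplus A$ for some finitely generated group $A$. A closed surface dual to this class also shows that $\mu$ is null-homologous in $M\setminus\ell$. Hence $H_1(M\setminus\ell)=H_1(M)$, and
\[
H_1(M_n)\cong\Z/n\oplus A .
\]
So the manifolds $M_n$ are pairwise non-homeomorphic.

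Dehn filling does not increase simplicial volume, which is proportional to the volume for closed hyperbolic manifolds \cite[Chapter 6]{ThuNotes}. So the volumes of the $M_n$ are bounded. Finally, a commensurability class contains only finitely many closed hyperbolic three-manifolds of volume below a given bound. This follows from Borel's finiteness theorem in the arithmetic case, and from Margulis's theorem that the commensurator is a lattice in the non-arithmetic case (see \cite{Bor}). The $M_n$ therefore represent infinitely many commensurability classes.\qed

\end{document}
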